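\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\n}{\noindent}
\newcommand{\vn}{\vspace{3mm}\noindent}
\newcommand{\B}{\hfill$\square$}
\def\Aut{{\rm Aut}}\def\Hom{{\rm Hom}}\def\End{{\rm End}}
\def\Def{{\rm Def}}\def\Ig{{\rm Ig}}
\def\XX{{\mathbb X}}\def\FF{{\mathbb F}}\def\ZZ{{\mathbb Z}}
\def\cA{{\cal A}}\def\cD{{\cal D}}\def\cG{{\cal G}}\def\cM{{\cal M}}
\def\cR{{\cal R}}\def\cT{{\cal T}}\def\cW{{\cal W}}
\def\fu{{\mathfrak u}}\def\fL{{\mathfrak L}}\def\fO{{\mathfrak O}}\def\fB{{\mathfrak B}}
\def\bC{{\bf C}}\def\va{\varphi}\def\la{\lambda}\def\ga{\gamma}\def\vc{v^{\rm c}}
\makeatletter
\newcommand{\nr}{\@startsection{subsection}{2}{\z@}{-3ex plus -1ex}{-.4em}{\normalsize\bf}{}}
\makeatother

\begin{document}
\sloppy
\title{The minimal product structure on a Newton polygon stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
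Let $\cW$ be an irreducible component of an open Newton polygon stratum in a moduli space of polarized abelian varieties in characteristic $p$. Oort proved in \cite{O}, 5.3, that $\cW$ is almost a product: there is a finite surjective morphism
$$\Phi:\ T\times J\ \longrightarrow\ \cW$$
which maps the sets $T\times\{u\}$ onto central leaves and the sets $\{t\}\times J$ onto isogeny leaves. The construction depends on choices, and it gives no information on the degree of $\Phi$. Here we determine how close to an isomorphism such a morphism can be.

There is a best choice for $\Phi$, and for principal polarizations it is nearly always inseparable. Take for instance $g=3$, the Newton polygon $(2,1)+(1,2)$, and $p>2$. The least possible degree is $p^2(p^3-1)/2$. At a general point the two leaves are tangent, and they meet with multiplicity $p^2$.

\vn Our results, valid for every prime $p$, are these:
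\begin{description}
\item[\ref{min}] - for polarizations of any degree, $\cW$ has a unique minimal product structure $\Phi_0$, and every product structure factors through it;
\item[\ref{main}] - for principal polarizations, the inseparable degree of $\Phi_0$ is $p^{e(\xi)}$, where $e(\xi)$ is given by an explicit formula in the Newton polygon $\xi$, and the separable degree is an index of automorphism groups;
\item[\ref{insep}] - such a stratum has a separable product structure only when one of the two factors is a point (this fails for other polarizations, see \ref{nonpr});
\item[\ref{trans}] - its two foliations are generically transversal if and only if all slopes of $\xi$ lie in $\{0,\frac12,1\}$;
\item[\ref{level}] - the inseparable degree can be computed for the Igusa cover of any level on which the product map is defined.
\end{description}
We do not evaluate the index in \ref{main} in closed form, and we have no degree formula for non-principal polarizations.

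\vn{\bf Earlier work.} Oort's theorem was extended to other Shimura varieties by Mantovan, Hamacher and Kim, see \cite{Man}, \cite{Ham}, \cite{Kim}. Caraiani and Scholze gave a version at infinite level in \cite{CS}, which led to Igusa stacks, see \cite{DHKZ}. In these results the level is taken sufficiently large, or one passes to perfections, or $J$ is replaced by a formal or analytic Rapoport--Zink space. As far as we know, neither the minimal finite product cover of the reduced stratum nor its inseparable degree has been determined before.

\vn{\bf Method.} The scheme structure of $\cW$ is governed by the slope filtration. The scheme structure of an isogeny leaf turns out to be governed by the opposite filtration. We compare the two by means of a generator of the generic Dieudonn\'e module. The use of such generators, and the equations expressing self-duality, come from de Jong--Oort \cite{dJO} and Viehmann \cite{V1}, \cite{V2}. Breaking up a deformation space into groups of extensions is an idea of Moonen \cite{Mo} and Chai--Oort \cite{Ch1}, \cite{Ch2}. What we add is an exact count of the Frobenius twists in these constructions.

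\vn Conventions are collected in Section \ref{Not}. Throughout, $k\supset\FF_p$ is algebraically closed.

\section{The minimal product structure}
We use level-$n$-structures, with $n\geq3$ prime to $p$, and omit them from the notation. Let $\cW$ be an irreducible component of the reduced open stratum with Newton polygon $\xi$. In this section the degree of the polarization is arbitrary.

\nr{\bf Definition.} {\it A} product structure {\it on $\cW$ is a finite surjective morphism $\Phi:T\times J\to\cW$, with $T$ and $J$ normal irreducible varieties, such that for all geometric points $t$ and $u$ the image of $T\times\{u\}$ is a central leaf and the image of $\{t\}\times J$ is an isogeny leaf.}

\n Product structures exist by \cite{O}, 5.3 and 5.6: that construction commutes with extension of $k$, and we may normalize the factors. By \cite{O}, 4.11, the factor $J$ is proper.

\nr\label{Ig}{\bf Igusa varieties.} Fix a principally polarized $p$-divisible group $\XX$ over $k$ with Newton polygon $\xi$ which is a sum of isoclinic groups. The functor $\cG$ of its polarized self-quasi-isogenies is a union of closed affine subschemes. We have $\cG=U\rtimes G$, where $U$ is the identity component and $G=\cG(k)$.

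Let $\cM$ be the Rapoport--Zink formal scheme over $k$ of polarized $p$-divisible groups with a polarized quasi-isogeny from $\XX$. We write $X_z$ for the group at a point $z$. Let $\Ig$ classify polarized abelian schemes $A$ up to $p$-power isogeny, with a polarized quasi-isogeny $A[p^\infty]\to\XX$. The prime-to-$p$ part of the degree is that of $\cW$. We use the following facts, see \cite{CS}, 4.2--4.3, \cite{CS2}, 2.2--2.3, \cite{Ch2}, and \cite{RZ}, 2.32.
\begin{description}
\item[(a)] There is a morphism $\pi$ from $\Ig\times\cM$ to the moduli space, and its image contains $\cW$. Two points with values in a scheme have the same image if and only if they differ by a section of $\cG$. For a geometric point $s$, the map $\pi(s,-)$ is formally \'etale.
\item[(b)] For $z\in\cM(k)$, the map $\pi(-,z)$ is an fpqc torsor under the group scheme $\Aut(X_z)$ over the union of the central leaves of $X_z$. The completion of $\Ig$ at a point is a torsor under $U$.
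\item[(c)] Every irreducible component $Z$ of $\cM_{\rm red}$ is projective. Its stabilizer $G_Z\subset G$ is compact.
\end{description}
For such a component we put
$$\Gamma_Z:=\bigcap_{z\in Z(k)}\Aut(X_z)\ \subset\ \cG .$$
As $Z$ is reduced, this is the subgroup scheme which acts trivially on $Z$. It contains a congruence subgroup of $\Aut(\XX)$, because the universal quasi-isogeny is bounded on $Z$. Hence $\Ig/\Gamma_Z$ is finite and flat over a union of central leaves. It is smooth: its completions are $U/\Gamma_Z^0$, which is a tower of $p$-divisible formal groups, see \ref{filt}. We write $Z^\nu$ for the normalization of $Z$.

\nr\label{min}{\bf Theorem.} {\it There are a component $Z$ of $\cM_{\rm red}$ and a connected component $T_0$ of $\Ig/\Gamma_Z$ such that $\pi$ induces a product structure
$$\Phi_0:\ T_0\times Z^\nu\longrightarrow\cW .$$
Every product structure on $\cW$ has the form $\Phi_0\circ(f_1\times f_2)$ with $f_1$ and $f_2$ finite and surjective. This property determines $\Phi_0$ up to isomorphism.}

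\n{\bf Proof.} Let $\Phi:T\times J\to\cW$ be a product structure. Let $\Omega$ be an algebraic closure of $k(T)$, let $t\in T(\Omega)$ be the generic point, and put $I=\Phi(\{t\}\times J_\Omega)$. Over a cover of $I$ the abelian scheme is $p$-power isogenous to a constant one. By maximality of isogeny leaves, $I=\pi(\{s\}\times Z_\Omega)$ for some $s\in\Ig(\Omega)$ and some $Z$.

\vn(1) {\it The map $Z_\Omega\to I$ is birational.} It is proper and unramified. Two geometric points above the generic point of $I$ differ by an element of $G_Z$ which fixes $s$. This element is a polarized self-quasi-isogeny of an abelian variety, and its powers have bounded denominators. So it has finite order. It preserves the level structure, and hence is trivial by Serre's lemma.

\vn(2) As $J$ is normal, we obtain a finite surjective $f_2:J_\Omega\to Z^\nu_\Omega$. For $u\in J(k)$ the $p$-divisible group at $\Phi(t,u)$ comes from $k$, because $\Phi(T\times\{u\})$ is a central leaf. Homomorphisms of $p$-divisible groups do not change from $k$ to $\Omega$. Hence $f_2$ maps $J(k)$ into $Z^\nu(k)$, and so $f_2$ is defined over $k$.

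\vn(3) Put $R=\Omega\otimes_{k(T)}\Omega$, and let $s_1,s_2\in\Ig(R)$ be the two pull-backs of $s$. Then $\pi(s_1,f_2)=\pi(s_2,f_2)$ on $J_R$. By (a), some section of $\cG$ over $J_R$ fixes $f_2$ and carries $s_1$ to $s_2$. Since $H^0(J_R,{\cal O})=R$, this section lies in $\cG(R)$. Since $f_2$ is surjective, it lies in $\Gamma_Z(R)$. Thus the image of $s$ in $\Ig/\Gamma_Z$ descends to $k(T)$.

The resulting rational map $f_1$ from $T$ to a component $T_0$ is a map between finite covers of one central leaf. As $T$ is normal, $f_1$ is a finite surjective morphism. We have $\Phi=\Phi_0\circ(f_1\times f_2)$, and it follows that $\Phi_0$ is a product structure.

\vn(4) Suppose that $(T_0,Z)$ and $(T_0',Z')$ both give product structures on $\cW$. Lift a geometric generic point of $\cW$ to $\Ig\times\cM$ through each of them. The two lifts differ by an element of $G$. They are generic in both factors, so this element carries $(T_0,Z)$ to $(T_0',Z')$. Hence $\Phi_0$ does not depend on $\Phi$. The last assertion follows by comparing degrees. \B

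\section{The degree of the minimal product structure}
From now on polarizations are principal, except in \ref{nonpr}.

\nr\label{e}{\bf Notation} $e(-)$. Let $\la_1<\cdots<\la_r$ be the distinct slopes of $\xi$, with multiplicities $h_j$. Put
$$c_j=\la_jh_j,\qquad d_j=h_j-c_j,\qquad \delta_j=\tfrac12\big(c_jd_j-h_j+\gcd(c_j,d_j)\big).$$
For $\la_j<\frac12$ let $\xi_j$ consist of the slopes of $\xi$ strictly between $\la_j$ and $1-\la_j$, and let $2g_j$ be its height. As in \cite{O}, $i(-)$ is the dimension of an isogeny leaf. It equals $\lfloor g^2/4\rfloor$ for the supersingular polygon of height $2g$. With $\xi_0=\xi$ we have $i(\xi_{j-1})=i(\xi_j)+\delta_j+c_jg_j+\binom{c_j+1}2$. We define
\begin{align*}
e_1(\xi)&=\sum_{\la_j<1/2}\Big(2c_j\,i(\xi_j)+(g_j+c_j)\delta_j+\tfrac12c_jg_j(3c_j+g_j)+\tfrac12c_j^2(c_j+1)\Big),\\
e_2(\xi)&=\sum_{j=1}^r\Big(\delta_j+c_j\sum_{l>j}d_l\Big)\Big(\epsilon_j+\sum_{l<j}h_l\Big),
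\end{align*}
where $\epsilon_j=1$ if $\la_j>\frac12$, and $\epsilon_j=0$ otherwise.

To each simple summand of $\xi$, of slope $\la$ and height $h$, attach $h$ symbols $(\la,\theta)$ with $\theta=0,\frac1h,\dots,\frac{h-1}h$. This gives $2g$ distinct symbols. Consider the unordered pairs $P=\{(\la,\theta),(\la',\theta')\}$ with $\la+\la'<1$, where a symbol may be paired with itself. For $m\geq0$ put
$$\ell_m(P)=m+\lfloor\theta-m\la\rfloor+\lfloor\theta'-m\la'\rfloor+\eta_m(P).$$
For $p>2$ we take $\eta_m(P)=0$. For $p=2$ we take $\eta_m(P)=1$ if the two symbols are distinct and the fractional parts of $\theta-m\la$ and $\theta'-m\la'$ are at least $\max(\la,1-\la)$ and $\max(\la',1-\la')$ respectively; otherwise $\eta_m(P)=0$. Finally,
$$e_3(\xi)=-\sum_P\ \min_{m\geq0}\ell_m(P),\qquad e(\xi)=e_1(\xi)+e_2(\xi)+e_3(\xi).$$
In particular $e(\xi)$ is the same for all odd $p$.

\nr\label{main}{\bf Theorem.} {\it Let $\cW\subset\cA_{g,1,n}\otimes k$.}\\
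(i) {\it The inseparable degree of $\Phi_0$ equals $p^{e(\xi)}$.}\\
(ii) {\it If $\xi$ is not supersingular, the separable degree of $\Phi_0$ equals the index of $\Aut(X_\eta)$ in $\Aut(H)$, taken as groups of geometric points. Here $X_\eta$ is the geometric generic polarized $p$-divisible group on $\cW$, and $H\to X_\eta$ is the minimal group of} \ref{comp}, {\it with the induced polarization.}

\n By \ref{min}, the product of these two numbers is the least degree of a product structure on $\cW$, and it divides the degree of every other one.

\nr\label{insep}{\bf Corollary.} {\it The following are equivalent: $\cW$ has a separable product structure; $\cW$ has a birational product structure; $\xi$ is supersingular or has $p$-rank at least $g-1$.}

\nr\label{trans}{\bf Theorem.} {\it At a geometric generic point of $\cW$, the length of the intersection of the central leaf and the isogeny leaf is a power of $p$ which is at least $p^{e_1(\xi)}$. The two leaves are transversal there if and only if all slopes lie in $\{0,\frac12,1\}$.}

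\vn The proofs are completed in \ref{pftrans} and \ref{pfmain}.

\section{Volumes}
We need to keep track of inseparable degrees while computing with perfect schemes; compare the appendix of \cite{Zhu}.

\nr\label{vol}{\bf Definition.} Let $S$ be the perfection of an irreducible variety. A {\it model} is a variety $S_0$ whose perfection is identified with a dense open subset of $S$. A {\it volume} on $S$ is a symbol $v(S_0)+a$ with $a\in\mathbb R$, where
$$v(S_0)-v(S_1)=\log_p\,[k(S_0):k(S_1)]\qquad\mbox{if }k(S_1)\subset k(S_0).$$
It stands for the cycle $p^a[S_0]$, up to push-forward. The difference of two volumes is a number. We use three rules.
\begin{description}
\item[(V1)] Let $S\to S'$ be dominant, with irreducible geometric generic fiber. Volumes on $S'$ and on this fiber add up to a volume on $S$. For a morphism of models, $v(S_0)$ is the sum of $v(S_0')$ and the cycle of the schematic geometric generic fiber.
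\item[(V2)] Let $S$ and $S'$ be perfections of smooth varieties. An irreducible fiber of dimension $\dim S-\dim S'$ carries a volume $v(S)-v(S')$. It is given by the cycle of the schematic fiber of a morphism of smooth models; such a morphism is flat along this fiber.
\item[(V3)] A $W$-module $A$ of finite length has a volume $v(A)$, given by the coordinates $a_i$ in $\sum[a_i]x_i$, where the $x_i$ are adapted to a composition series. It is additive in exact sequences of $W$-modules. A $\sigma^m$-linear bijection $A\to A'$ gives $v(A)-v(A')=m\cdot{\rm length}(A)$.
\end{description}
The first two rules are transitive and compatible with each other, by the standard properties of flat pull-back and proper push-forward of cycles. The third follows from (V1) and the Jordan--H\"older theorem.

We call an additive map {\it almost linear} if it induces linear bijections on the graded pieces of suitable filtrations by submodules. Such a map preserves $v$.

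\nr\label{Cart}{\bf Cartier modules.} For a connected commutative unipotent perfect group $Y$ consider $\Hom(W^{\rm perf},Y)$. This is a module over a twisted Laurent polynomial ring $W[\tau,\tau^{-1}]$. The functor is exact, because ${\rm Ext}^1(W,\mathbb G_a)=0$, see \cite{Se}, Chapter VII. It sends a $W$-module $A$ of finite length to $A[\tau,\tau^{-1}]$, and a $\sigma^m$-linear map $f$ to $\tau^mf$.

Extending scalars to $W((\tau))$ gives the Cartier module of any smooth group model of $Y$, with its Verschiebung $\tau$ inverted; here $\tau^mx$ is the curve $[t^{p^m}]x$. An isogeny of smooth formal groups has degree $p^a$, where $a$ is the index of the Cartier modules. Therefore every $W[[\tau]]$-lattice $\bC$ defines a volume on $Y$, with
$$v(\bC)-v(\bC')=[\bC':\bC].$$
The lattice $A[[\tau]]$ defines $v(A)$.

We compute indices as follows. Let $\bC\subset\bC'$, and let $x_1,\dots,x_t$ give a $k$-basis of $\bC/\tau\bC$. Suppose that $x_i=\tau^{m_i}x_i'$ with $m_1\leq m_2\leq\cdots$, and that the $x'_i$ are adapted to an increasing composition series of $\bC'/\tau\bC'$. Then
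\begin{equation}\label{index}
[\bC':\bC]=\textstyle\sum m_i .
\end{equation}
Indeed, the elements of $\bC$ are the sums $\sum\tau^m[a_{m,i}]x_i$. So their leading terms in degree $m$ form a module of length $\#\{i\mid m_i\leq m\}$.

\nr\label{rev}{\bf Reversal.} The rules of \ref{vol} remain the same if $\sigma$ is replaced by $\sigma^{-1}$ and all differences of volumes change sign. This also holds for computations with \ref{Cart}, as we now check.

Let $A^\bullet$ be a bounded exact complex of modules of finite length, whose differentials are sums of semilinear maps. Then $A^\bullet[\tau,\tau^{-1}]$ is exact. Choose subcomplexes $P^i=\tau^{m_i}A^i[\tau]$ and $R^i=\tau^{m'_i}A^i[\tau^{-1}]$ with $m'_i\geq m_i$. Their sum is the whole complex, so
$$\chi(P)+\chi(R)=\chi(P\cap R)=\textstyle\sum(-1)^i(m'_i-m_i)\,{\rm length}(A^i).$$
Hence the alternating index of the lattices $A^i[[\tau]]$ is the negative of that of the lattices $A^i[[\tau^{-1}]]$.

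\section{Extensions of $p$-divisible groups}
\nr\label{Y}{\bf Notation.} Let $(E,\va)$ be an isocrystal whose slopes are all positive or all negative. Let $L$ be a lattice with $p\va L\subset L$, and put $L^0=L\cap\va^{-1}L$. The map $\va-1$ is bijective on $E$. It identifies the connected perfect group
$$Y(L):=\{y\in E\mid \va y-y\in L+\va L\}/L$$
with $(L+\va L)/(\va-1)L=L/(\va-1)L^0$.

Suppose the slopes are positive. For a $\va$-stable lattice $O\subset L^0$ the second presentation gives a volume
$$w(L):=v(L/O)-v(L^0/O)$$
on $Y(L)$, independent of $O$. We have $\dim Y(L)=[L:L^0]$. As $\va:L/L^0\to(L+\va L)/L$ is a $\sigma$-linear bijection, the first presentation gives the volume $w(L)-\dim Y(L)$.

If the slopes are negative, we define $w(L)$ in the same way with $\va^{-1}$ in place of $\va$. Then $\dim Y(L)=[L:L\cap\va L]$.

\nr\label{def}{\bf Deformations.} Let $X$ be principally polarized over $k$ and not supersingular. Let $X_q$ be its isoclinic quotient of smallest slope, {\it case $(+)$}, or of largest slope, {\it case $(-)$}. Put $X_s=X_q^t\subset X$ and $X'=X_s^\perp/X_s$. Write $M,M_q,M_s,M'$ for the Dieudonn\'e modules, and put
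$$L_1=\Hom_W(M_q,M'),\qquad L_2=\{\mbox{symmetric bilinear forms on }M_q\}\subset\Hom_W(M_q,M_s),$$
with $\va y=FyF^{-1}$. The slopes of $L_1$ and $L_2$ are positive in case $(+)$ and negative in case $(-)$.

Consider the self-dual Dieudonn\'e lattices with the same graded pieces as $M$. Modulo $M_s[1/p]$ they have the form $(1+y)M$ with $y\in Y(L_1)$. Those with a given image form a torsor under $Y(L_2)$.

Let $\cD_2\subset\Def(X)$ be the locus where $X_s$ lifts. Let $\cD_1$ be the deformation space of $X/X_s$ together with its polarized subgroup $X'$. Let $\cD_0=\Def(X_q)\times\Def(X')$. By Grothendieck--Messing theory the maps
$$\cD_2\longrightarrow\cD_1\longrightarrow\cD_0$$
are smooth. We describe their closed fibers by Dieudonn\'e displays, see \cite{Z2}, \cite{Lau}; in characteristic $p$ this theory includes $p=2$. A deformation in the fiber is obtained by replacing $F$ by $(1+f)F$, with $f\in L_i\otimes\widehat W(\mathfrak m)$. The isomorphisms are the maps $1+y$ which preserve the Hodge filtration, and they change $f$ by $\va y-y$. So the closed fiber of $\cD_i\to\cD_{i-1}$ is the formal group $\widehat E(L_i)$ given by the cokernel of $\va-1$, as in \cite{Z1}, Theorem 81.

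The tangent space of $\widehat E(L)$ is $L/L^0$, and its Cartier module is
$$\bC(L)=L[[\tau]]\,/\,(\tau\va-1)L^0[[\tau]].$$
Indeed, the curves $[t]x$ satisfy these relations. The resulting map is bijective modulo $\tau$, and both modules are $\tau$-complete and $\tau$-torsion free.

In case $(-)$, let $O\subset L$ be a Dieudonn\'e lattice, i.e.\ a lattice stable under $p\va$ and $\va^{-1}$. Then $\widehat E(O)$ is the $p$-divisible formal group with Dieudonn\'e module $O$. We use the following theorem of Chai and Oort, see \cite{Ch1}, \cite{Ch2}, Section 3, and also \cite{DvH}, Section 4.

\vn(H) {\it Let $X_1,X_2$ be $p$-divisible groups over $k$, and let $L$ be the module of $W$-linear maps between their Dieudonn\'e modules. The identity component of the scheme $\Hom(X_1,X_2)$ is the Tate module of $\widehat E(O)$, where $O$ is the largest Dieudonn\'e lattice in the part of $L$ of negative slope. Twisting an extension of $X_1$ by $X_2$ by the universal cover of $\widehat E(O)$ gives the natural map $\widehat E(O)\to\widehat E(L)$.}

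\nr\label{lin}{\bf Lemma.} {\it Let $L=L_1$ or $L_2$. Let $\widehat Y_0$ be the completion at the origin of a smooth model $Y_0$ of $Y(L)$ over which the family $(1+y)M$ is defined.}\\
$(+)$ {\it The map $\widehat Y_0\to\widehat E(L)$ is finite, and $\log_p$ of its degree is $v(Y_0)-w(L)$.}\\
$(-)$ {\it For a Dieudonn\'e lattice $O\subset L$, the sum map $\widehat E(O)\times\widehat Y_0\to\widehat E(L)$ is finite, and $\log_p$ of its degree is}
$$v(Y_0)-w(L)+[L:O]-\dim Y(L).$$
{\bf Proof.} Both sides change in the same way with the model, so we may take a group model. In case $(+)$ choose $O$ as in \ref{Y}; then $\bC(O)=0$. In both cases $(\va-1)O^0=O$. This gives exact sequences
$$0\to L^0/O^0\to L/O\to Y(L)\to0,\qquad 0\to\bC(O)\to\bC(L)\to\overline\bC\to0,$$
where $\overline\bC$ is the cokernel of $(L^0/O^0)[[\tau]]\to(L/O)[[\tau]]$.

The lattice $(1+y)M$ is isomorphic to $M$ with Frobenius $(1+\va y-y)F$. So the Cartier module of $Y_0$ maps to $\overline\bC$ by the identification coming from the first sequence. Hence $\log_p$ of the degree equals
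$$v(Y_0)-v(L/O)+v(L^0/O^0).$$
This proves $(+)$. In case $(-)$ the map $\va:L^0/O^0\to(L\cap\va L)/O$ is a $\sigma$-linear bijection between modules of length $[L:O]-\dim Y(L)$, and we apply (V3). \B

\section{Cyclic Dieudonn\'e modules}
In this section all slopes lie strictly between $0$ and $1$. We write $(p^t)$ for the set of elements of $K$ of valuation at least $t$. Families of lattices over perfect schemes define morphisms to Rapoport--Zink spaces, see \cite{Zhu}, Section 3.

\nr\label{iso}{\bf The isoclinic case.} Let $N$ be isoclinic of height $h=c+d$ and slope $\la=c/h$. Let $\ga\in N$ be such that $M=D\ga$ is a lattice. Then $\Psi\ga=0$ for a unique
$$\Psi=1+b_1F+\cdots+b_hF^h,\qquad b_m\in(p^{-m\la}),\quad b_h\in p^{-c}W^\times .$$
The annihilator of $\ga$ in $D$ is $D\,V^c\Psi$. The elements $F^m\ga$ $(1\leq m\leq d)$ and $V^j\ga$ $(0\leq j<c)$ form a basis of $M$. See \cite{V1}, Section 4, and \cite{V2}, Section 2.

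The {\it hull} of $M$ is $M^+=\sum_{m\in\ZZ}(p^{-m\la})F^m\ga$. Any $h$ consecutive terms give a direct sum decomposition. The hull is a minimal Dieudonn\'e lattice, it depends only on $M$, and
$$[M^+:M]=\delta:=\tfrac12(cd-h+\gcd(c,d))=\sum_{j=0}^{h-1}\lfloor j\la\rfloor-\binom c2 .$$
The lattices $p^aF^mM^+$ define a valuation on $N$, which $F$ raises by $\la$. We call an element of $M^+$ {\it regular} if it generates a lattice with hull $M^+$. This is an open condition on its leading term.

Let $\Lambda$ be $M^+$ multiplied by a large power of $p$. The regular $\ga\in M^+/\Lambda$ give a dense subset of a component $Z$ of the unpolarized Rapoport--Zink space, which has dimension $\delta$ by \cite{V1}. The fiber over $M$ is open in $M/\Lambda$. We obtain a volume on $Z$:
$$\vc(Z):=v(M^+/\Lambda)-v(M/\Lambda).$$

\nr\label{dual}{\bf Lemma.} (i) {\it The dual lattice $M^\vee$ is cyclic. If $x$ runs through its hull, then any $h$ consecutive values $\langle F^m\ga,x\rangle$ run independently through the ideals $(p^{(m-d)\la})$.}\\
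(ii) {\it Identify $Z$ with the variety $Z^\vee$ of dual lattices. Then}
$$\vc(Z^\vee)-\vc(Z)=-\sum_{j=0}^{h-1}(d-j)\lfloor j\la\rfloor-\sum_{j=0}^{c-1}j^2 .$$
{\bf Proof.} (i) Define $\ga^*$ by $\langle F^m\ga,\ga^*\rangle=0$ for $-c<m<d$ and $\langle F^d\ga,\ga^*\rangle=1$. The matrix $\langle F^{d+i}\ga,F^j\ga^*\rangle$, $0\leq i,j<h$, is triangular with diagonal entries $p^j$, and its entries lie in $(p^{j+(i-j)\la})$. So the hull of $D\ga^*$ is as described. The lattice $M^\vee$ contains $\ga^*$. It is the kernel of the map from this hull onto
$$A=\bigoplus_{-c<m\leq d}A_m,\qquad A_m=(p^{(m-d)\la})/(p^{\min(m,0)}).$$
As $A$ has length $\delta$, we get $M^\vee=D\ga^*$.

(ii) Consider the pairs $(\ga,x)$ of regular elements which generate dual lattices. They form the zero fiber of the map $(\langle F^m\ga,x\rangle)_m$ to $A$. This map is linear in $x$, so (V2) gives the fiber the volume $\vc(Z)+v(M/\Lambda)+v(M^\vee/\Lambda)$. The equations $\sigma^{-m}\langle F^m\ga,x\rangle=\langle\ga,V^mx\rangle$ are linear in $\ga$, and they give the same expression with $\vc(Z^\vee)$. By (V3) the difference is $-\sum m\cdot{\rm length}(A_m)$. \B

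\nr\label{pol}{\bf The polarized case.} Let $N=\bigoplus N_j$ be the polarized isocrystal of $\xi$, and let $M=D\ga$ be self-dual. We define the hull $M^+=\bigoplus M_j^+$ and regularity componentwise.

If $\xi$ is not supersingular, write $N=N_a\oplus N'\oplus N_b$ with $N_a=N_1$ and $N_b=N_r$. Let $c,d,h,\la,\delta,\Psi$ belong to $\ga_a$. Let $\xi'$ be the Newton polygon of $N'$, of height $2g'$.

On $N'\oplus N_b$ the operator $\Psi-1$ raises valuations. So $\Psi$ is almost linear there and preserves regular elements. Hence $M\cap(N'\oplus N_b)=D\,V^c\Psi\ga$ has hull $V^c(M'^+\oplus M_b^+)$. By iteration, $[M^+:D\ga]$ is the same for all regular $\ga$, and $M\cap N_b=(D\ga_a)^\vee$ has hull $V^{g-d}M_b^+$. By \ref{dual},
\begin{equation}\label{pair}
\langle F^m\ga_a,M_b^+\rangle=(p^{(m-g)\la}),\quad\mbox{independently for $h$ consecutive $m$}.
\end{equation}
Starting from the largest slope instead, we find for the filtration by the $N_1\oplus\cdots\oplus N_j$:
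\begin{equation}\label{gr}
[M_j^+:{\rm gr}_jM]=\delta_j+c_j\textstyle\sum_{l>j}d_l .
\end{equation}
View $\xi$ as a convex function, continued linearly to the left of $0$. Then
$$\langle M^+,F^lM^+\rangle\subset(p^{-\xi(g-l)})\qquad(l\geq0).$$
In the supersingular case this is \ref{dual}(i). In general it follows by induction from (\ref{pair}), since $\xi(g-l)=\max\big((g-l)\la,\ c+\xi'(g'-l)\big)$; the second term is absent if $g'=0$. We obtain a map
$$q:M^+\to Q:=\bigoplus_{l=1}^g(p^{-\xi(g-l)}),\qquad q_l(\ga)=\langle\ga,F^l\ga\rangle .$$
For regular $\ga$, the pairing is integral on $D\ga$ if and only if $q(\ga)\in W^g$. In that case $D\ga$ is self-dual, because its index in $M^+$ is that of $M$.

Let $S\subset M^+/\Lambda$ be the set of these $\ga$, and let $Z\subset\cM_{\rm red}$ be the closure of the set of the $D\ga$. We shall see that $S$ is irreducible of codimension $[Q:W^g]$. So we can define
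$$v(S):=v(M^+/\Lambda)-v(Q/W^g),\qquad \vc(Z):=v(S)-v(M/\Lambda).$$
We also put $\beta(x):=q(\ga_a+x)$ for $x\in N_b$, which is additive in $x$. A subscript $\leq m$ denotes projection to the first $m$ coordinates. We have $\beta(x)_l=\langle x,F^l\ga_a\rangle+\langle\ga_a,F^lx\rangle$. By (\ref{pair}) and $\la<\frac12$, the map $\beta_{\leq h}:M_b^+\to\bigoplus_{l=1}^h(p^{(l-g)\la})$ is almost linear, with linear part $\beta_0(x)_l=\langle x,F^l\ga_a\rangle$.

\nr\label{coker}{\bf Lemma.} {\it In case $(+)$ of} \ref{def}, {\it the maps $y\mapsto\Psi y(\ga_a)$ and $y\mapsto\beta_{\leq h}(y(\ga_a))$ give isomorphisms
$$Y(L_1)\cong V^{-c}M'/\Psi M',\qquad Y(L_2)\cong W^h/\beta_{\leq h}(M_s).$$
These groups have dimensions $cg'$ and $\binom{c+1}2$. The presentations on the right give the volumes}
$$w(L_1)-g'\binom{c+1}2,\qquad w(L_2)-\binom{c+2}3 .$$
{\bf Proof.} Write $\ga=\ga_a$. For $m\leq c$ let $P_m$ be the part of $F^mV^c\Psi\in K[F,F^{-1}]$ of positive degree. It has coefficients in $W$ and degree at most $d+m$. For $1\leq m\leq c$ the coefficient of $F^{d+m}$ is a unit, and $\Psi\ga=0$ gives
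\begin{equation}\label{P}
P_m\ga=-p^m\ga^{(c-m)},\qquad\mbox{with}\quad \ga^{(j)}\in V^j\ga+\textstyle\sum_{0\leq j'<j}pW\,V^{j'}\ga .
\end{equation}
Both maps of the lemma are injective, since an element of $Y(L_i)$ which is integral on $\ga$ is integral on $D\ga$. The computations below show that the dimensions agree; as the groups are connected, the maps are bijective. We put $f=\va y-y$ and use the first presentation in \ref{Y}. Its Cartier lattice, reduced modulo $\tau$, is $(L+\va L)/L$.

\vn(1) The module $L_1+\va L_1$ consists of the $f$ with $f(F^m\ga)\in M'$ and $f(V^j\ga)\in V^{-1}M'$, on the basis of \ref{iso}. A telescoping sum gives
$$\Psi y(\ga)=\sum_{l\geq0}p^{-c}F^lf(P_{c-l}\ga).$$
The $l$-th term is $\sigma^l$-linear in $f$. For $l<c$ it equals $-V^{-l}f(\ga^{(l)})$.

Let $f$ be supported on the basis vector $V^j\ga$. Then its image in the Cartier lattice of the target has leading term $-\tau^jV^{-j}f(V^j\ga)$. Modulo $\tau$ that lattice is $V^{-c}M'/M'$, and these leading coefficients fill $V^{-j-1}M'/V^{-j}M'$. By (\ref{index}) the index is $g'\binom c2$. So the volume is $w(L_1)-cg'-g'\binom c2$.

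\vn(2) A basis of $(L_2+\va L_2)/L_2$ is given by the symmetric forms $f_{ij}$, $0\leq i\leq j<c$, which take the value $p^{-1}$ on $\{V^i\ga,V^j\ga\}$ and vanish on the other pairs of basis vectors. Here the telescoping sum is
$$\beta(y(\ga))_m=\sum_{l=0}^{m-1}\sigma^lf(V^l\ga,F^{m-l}\ga).$$
So the image of $f_{ij}$ has leading term $\tau^ix_{ij}$. The $m$-th coordinate of $x_{ij}$ is $\sigma^if_{ij}(V^i\ga,F^{m-i}\ga)$ for $m>i$, and zero for $m\leq i$.

Modulo $\tau$ the target lattice is $A=W^h/\beta_0M_s$. Its length is the index of $\sum_{m=1}^hWF^m\ga$ in $D\ga$, which is $\binom{c+1}2$. Let $\rho_m:W^h\to W$ be the linear form whose coefficients are those of $P_m$. The forms $\rho_1,\dots,\rho_c$ are jointly surjective, so by (\ref{P}) they give $A\cong\bigoplus_{m=1}^cW/p^m$. We have
$$\rho_m(x_{ij})=\sigma^if_{ij}(V^i\ga,P_{m-i}\ga).$$
This is zero for $m\leq i$. It equals $-p^{m-i-1}$ for $m=c+i-j$, and it is divisible by $p^{m-i}$ for the other $m>i$. Thus for fixed $i$ the $x_{ij}$ form a basis of $A[p^{i+1}]/A[p^i]$. By (\ref{index}) the index is $\sum_{0\leq i\leq j<c}i=\binom{c+1}3$. So the volume is $w(L_2)-\binom{c+1}2-\binom{c+1}3$. \B

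\nr\label{fub}{\bf Proposition.} {\it The set $S$ is irreducible of codimension $[Q:W^g]$. Suppose that $\xi$ is not supersingular. Then $M\mapsto(M_q,M')$ gives dominant rational maps from $Z$ to $Z_a\times Z'$ in case $(+)$, and to $Z_b\times Z''$ in case $(-)$. Here $Z_a,Z_b$ are as in} \ref{iso}, {\it and $Z',Z''$ are as in} \ref{pol} {\it for $\xi'$. The generic fibers are dense in towers with steps $Y(L_1)$ and $Y(L_2)$. Put
$$\Delta=c\,\dim Z'+g'\binom{c+1}2+\binom{c+2}3,\qquad s(\xi)=\sum_{l=1}^gl\,\lfloor\xi(g-l)\rfloor .$$
Then, with the lattices $L_i$ of the respective case,}
\begin{align*}
(+)\qquad \vc(Z)&=\vc(Z_a)+\vc(Z')+w(L_1)+w(L_2)-\Delta,\\
(-)\qquad \vc(Z)&=\vc(Z_b)+\vc(Z'')+w(L_1)+w(L_2)+\Delta+s(\xi)-s(\xi').
\end{align*}
{\bf Proof.} In the supersingular case, the self-dual cyclic lattices with a given hull form an irreducible variety of dimension $\lfloor g^2/4\rfloor$, and $G$ permutes the possible hulls transitively; see \cite{LO}, Chapters 4, 6 and 7. The codimension of $S$ is then $\binom g2-\lfloor g^2/4\rfloor=[Q:W^g]$. We continue by induction on the number of slopes.

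\vn(1) {\it Separating the equations.} Fix a regular $\ga_a$. We have $q(\ga)=q(\ga')+\beta(\ga_b)$. For $1\leq i\leq g'$,
$$\langle\Psi\ga',F^i\Psi\ga'\rangle=\langle\Psi\ga,F^i\Psi\ga\rangle=\Theta_i(q(\ga)),\qquad \Theta_i(q):=\sum_{m,l=0}^hb_m\sigma^i(b_l)\,p^m\sigma^m(q_{l+i-m}).$$
Here $b_0=1$, $q_0=0$ and $q_{-l}=-p^{-l}\sigma^{-l}q_l$. For $q\in Q$, the valuation of the term $(m,l)$ exceeds $-\xi(g-i)$ by at least
$$m-(m+l)\la+\xi(g-i)-\xi(g-i-l+m).$$
The slopes of $\xi$ lie in $[\la,1-\la]$, so this number is at least $\min(m,l)(1-2\la)$. It is also positive for $m>l=0$, because $\xi$ has slope at most $\frac12$ to the left of $g$. So all terms which are not linear raise the valuation. The same estimate holds for the sublattice $Q^\flat=\bigoplus_{l=1}^g(p^{(l-g)\la})$, which agrees with $Q$ in the coordinates $l\geq g'$.

It follows that $\Theta:Q/Q^\flat\to Q_{\leq g'}/Q^\flat_{\leq g'}$ is almost linear, its linear part being unitriangular. The last variable in $\Theta_i$ is $q_{h+i}$, and it occurs only in the term $\sigma^i(b_h)q_{h+i}$. All coefficients lie in $p^{-c}W$. Hence
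$$(q_{\leq h},\Theta):\ Q^\flat/W^g\longrightarrow Q^\flat_{\leq h}/W^h\ \oplus\ Q^\flat_{\leq g'}/p^{-c}W^{g'}$$
is almost linear too. We conclude that $\Theta:Q/W^g\to Q_{\leq g'}/p^{-c}W^{g'}$ is surjective, and that its kernel projects isomorphically onto $Q^\flat_{\leq h}/W^h$, preserving volumes.

\vn(2) {\it The structure of $S$.} We first impose the equations $\Theta(q)\in p^{-c}W^{g'}$. They say that $\Psi\ga'\in V^{-c}S'$, where $S'$ belongs to the hull $V^cM'^+$. The remaining equations say that $\beta_{\leq h}(\ga_b)$ lies in a given coset of $W^h$. So $S$ is a non-empty open subset of a tower with steps
\begin{equation}\label{tower}
\ga_a\in M_a^+/\Lambda,\qquad \Psi\ga'\in V^{-c}S',\qquad \mbox{a torsor under }W^h/\beta_{\leq h}\Lambda .
\end{equation}
It is irreducible of the stated codimension, and $v(S)$ is the sum of the volumes of the three steps.

\vn(3) We pass from $\ga$ to $D\ga$. The graded pieces of $M/\Lambda$ act on the three steps through the inclusion, $\Psi$ and $\beta_{\leq h}$ respectively. The first step gives $Z_a$ with the volume $\vc(Z_a)$. The second gives a fibration over $Z'$ with fiber $V^{-c}M'/\Psi M'$. The map $V^c$ is $\sigma^{-c}$-linear on the ambient lattice, on the equations and on $V^{-c}M'$, so the base receives the volume $\vc(Z')-c\dim Z'$. The third step gives $W^h/\beta_{\leq h}M_s$. Now $(+)$ follows from \ref{coker}.

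\vn(4) Interchange $F$ and $V$, and apply \ref{rev}. This interchanges $N_a$ and $N_b$, replaces $\va$ by $\va^{-1}$, and changes the sign of $\Delta$. The equations $q_l$ become $\langle\ga,V^l\ga\rangle=-\sigma^{-l}q_l$. By (V3) this replaces $\vc(Z)$ by $\vc(Z)-s(\xi)$, and $\vc(Z'')$ by $\vc(Z'')-s(\xi')$. We obtain $(-)$. \B

\nr\label{comp}{\bf The components of $\cM_{\rm red}$.} The generic lattice on every component is cyclic, by \cite{NP}, Theorem 4.1, and \ref{min}; compare \cite{V2}. Its hull is defined over $k$, because minimal lattices do not move in families. By \ref{fub}, the dimension of $Z$ depends only on $\xi$; it satisfies the recursion in \ref{e}. So the varieties $Z$ of \ref{pol} are exactly the irreducible components, and $G_Z$ is the stabilizer of $M^+$.

If slopes $0$ and $1$ occur, the corresponding parts of $M$ split off and are constant on $Z$. We then include them in $M^+$. In all cases $H$ denotes the minimal group with Dieudonn\'e module $(M^+)^\vee\subset M$. Thus $G_Z=\Aut(H)(k)$.

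\section{The degree at an arbitrary level}
We extend $k$, so that we have a point $z\in Z(k)$ which is generic over the original field. Let $M$ be its lattice. Let $\widehat Z\subset\widehat\cW\subset\Def(X_z)$ be the completions of $Z$ and of the Newton polygon stratum. Both are smooth.

\nr\label{filt}{\bf Notation.} We identify the symplectic Lie algebra of $N$ with the space of symmetric forms on $N$. Its part $\fu$ of negative slope consists of the forms supported on the $N_i\times N_j$ with $\la_i+\la_j>1$.

The group $U$ preserves the filtration of case $(-)$. Let $U_1$ be the kernel of $U\to U'$, where $U'$ belongs to $\xi'$. Let $U_2\subset U_1$ be the subgroup which acts trivially on $\XX/\XX_s$. Repeating this with $U'$ gives a filtration of $U$. Its graded pieces are universal covers of $p$-divisible formal groups, and their isocrystals add up to $\fu$.

A {\it level} is a closed subgroup scheme $\Gamma\subset U$ commensurable with $\Aut(\XX)^0$. In each graded piece it cuts out the Tate module of a $p$-divisible group. We write $\fO(\Gamma)\subset\fu$ for the sum of the Dieudonn\'e modules of these groups. We write $\fL\subset\fu$ for the sum of the lattices $L_1$ and $L_2$ obtained by applying case $(-)$ repeatedly to $M$. If $\Gamma\subset\Aut(X_z)$, then $\fO(\Gamma)\subset\fL$ by (H).

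\nr\label{level}{\bf Theorem.} {\it Let $\Gamma\subset\Gamma_Z^0$ be a level. Then the map $U/\Gamma\times\widehat Z\to\widehat\cW$ has degree $p^a$, with}
$$a=e_1(\xi)+[\fL:\fO(\Gamma)].$$
{\bf Proof.} If $\xi$ is supersingular, then $U=1$ and $\widehat Z=\widehat\cW$. We use induction on the number of slopes, and we first assume $c>0$. We write $v(Z)$ for the volume of the reduced scheme $Z$, and $\partial(Z)=v(Z)-\vc(Z)$.

In either case of \ref{def}, choose models $Z_2\to Z_1\to Z_0$ of the varieties of the lattices $M$, of the lattices $M/M_s$, and of the pairs $(M_q,M')$. We choose them such that the corresponding $p$-divisible groups are defined over them. After purely inseparable base changes we may assume that both maps are smooth at $z$. Their fibers are models of $Y(L_2)$ and $Y(L_1)$.

We use the following observation twice. For a map between two towers of smooth morphisms of smooth formal schemes, the degree is the product of the degree on the bases and the degrees on the closed fibers, provided that these are finite.

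\vn(1) {\it Case $(+)$.} Restrict $\cD_2\to\cD_1\to\cD_0$ to $\widehat Z_a\times\widehat Z'$. By \ref{lin}, the completed tower $Z_\bullet$ maps finitely onto this restriction. The top of the restriction is smooth, so it equals the image $\widehat Z$. Comparing degrees gives
$$v(Z)=v(Z_a)+v(Z')+w(L_1)+w(L_2).$$
By \ref{fub} we obtain
\begin{equation}\label{rec}
\partial(Z)=\partial(Z_a)+\partial(Z')+\Delta .
\end{equation}
In the unpolarized isoclinic case and in the supersingular case, the automorphisms of $N$ are transitive on components. So (\ref{rec}) shows by induction that $\partial(Z)$ depends only on $\xi$. In particular $\partial(Z')=\partial(Z'')$.

\vn(2) {\it Case $(-)$.} Let $\overline\Gamma\subset U/U_2$ and $\Gamma'\subset U'$ be the images of $\Gamma$. The group $\Gamma'$ acts trivially on $Z''$, because $Z$ dominates $Z''$. The tower
$$U/\Gamma\times\widehat Z_2\ \longrightarrow\ (U/U_2)/\overline\Gamma\times\widehat Z_1\ \longrightarrow\ U'/\Gamma'\times\widehat Z_0$$
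maps to the restriction of $\cD_\bullet$ to $\widehat Z_b\times\widehat\cW'$, where $\widehat\cW'$ is the stratum of $\xi'$. On the closed fibers we find the maps of \ref{lin}$(-)$, for the summands $O_i\subset L_i$ of $\fO(\Gamma)$. As before, the top of the restricted tower is the image, which is $\widehat\cW$. Let $a'$ be the exponent for $\Gamma'$ and $Z''$. Then
$$a-a'-\sum_i[L_i:O_i]=v(Z)-v(Z_b)-v(Z'')-w(L_1)-w(L_2)-cg'-\binom{c+1}2 .$$
By \ref{fub}$(-)$ and (\ref{rec}), the right hand side equals
\begin{equation}\label{step}
2\Delta+\partial(Z_a)-\partial(Z_b)+s(\xi)-s(\xi')-cg'-\binom{c+1}2 .
\end{equation}
(3) Serre duality is an isomorphism of reduced Rapoport--Zink spaces. So $\partial(Z_a)-\partial(Z_b)$ is the number in \ref{dual}(ii). Moreover
$$s(\xi)-s(\xi')=c\binom{g'+1}2+\sum_{j=0}^{h-1}(g-j)\lfloor j\la\rfloor .$$
As $g-d=g'+c$, these two numbers add up to
$$c\binom{g'+1}2+(g'+c)\Big(\delta+\binom c2\Big)-\frac{(c-1)c(2c-1)}6 .$$
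Substituting this in (\ref{step}) gives
$$2c\,i(\xi')+(g'+c)\delta+\tfrac12cg'(3c+g')+\tfrac12c^2(c+1)=e_1(\xi)-e_1(\xi'),$$
as required.

\vn(4) If $c=0$, then $Z=Z''$, while $Z_b$ and the $Y(L_i)$ are points. The towers of step (2) give $a=a'+\sum[L_i:O_i]$, and $e_1(\xi)=e_1(\xi')$. \B

\nr\label{pftrans}{\bf Proof of \ref{trans}.} Put $\Gamma_z=\Aut(X_z)^0$ and $\Sigma=\{u\in U\mid uz\in\widehat Z\}$. The intersection of the two leaves is $\Sigma/\Gamma_z$. The closed fiber of the map in \ref{level} is $\Sigma^{-1}/\Gamma$.

This fiber is finite, so $\Sigma$ lies in a conjugate of $\Aut(\XX)^0$ under an element of $G$ which rescales the isoclinic parts. Take for $\Gamma$ a small normal congruence subgroup of that conjugate. Then $\Sigma^{-1}/\Gamma$ and $\Sigma/\Gamma$ have the same length. Since $\Gamma_z/\Gamma$ has order $p^{[\fO(\Gamma_z):\fO(\Gamma)]}$, the intersection has length
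$$p^{\,e_1(\xi)+[\fL:\fO(\Gamma_z)]}.$$
We have $e_1(\xi)>0$ as soon as some slope lies strictly between $0$ and $\frac12$. If there is no such slope, the deformation of the supersingular part is trivial along the central leaf, while $\widehat Z$ embeds in the deformation space of that part. So the intersection is a reduced point. \B

\section{The minimal level}
It remains to find $\fO(\Gamma_Z^0)$. In this section $z$ runs through $Z(k)$, with lattice $M_z$. The supersingular part of $N$ is given the index $0$.

\nr\label{blocks}{\bf Blocks.} For $\la_i+\la_j>1$, the {\it block} $\{i,j\}$ consists of the endomorphisms of $N$ which correspond to bilinear forms supported on $N_i\times N_j$ and $N_j\times N_i$. The group $G_Z=\Aut(H)(k)$ contains a finite group
$$\cT=\mu_{p+1}\times\prod_{0<\la_j<1/2}\FF_{p^{h_j}}^\times .$$
The first factor, present if $N_0\neq0$, acts on $N_0$ through units of norm one in $W(\FF_{p^2})$. The $j$-th factor acts on $N_j$ through $W(\FF_{p^{h_j}})$, and dually on the part of slope $1-\la_j$.

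For these $j$ we have $h_j\geq3$, so $p^a+p^b\not\equiv0$ modulo $p^{h_j}-1$. Hence the characters of $\cT$, together with the projectors on the parts of slope $0$ and $1$, separate the blocks. The order of $\cT$ is prime to $p$. It follows that the negative slope part of $\bigcap\End_W(M_z)$ is the direct sum of its intersections with the blocks. The same holds for the ring scheme without unit $\cR:=\bigcap\End(X_z)^0$.

\nr\label{forms}{\bf Lemma.} {\it The forms in $\fu$ which are integral on every $M_z$ are those in
$$\fB=\{B\in\fu\mid B(x,x),\ B(x,Fx'),\ B(x,Vx')\in W\ \mbox{ for all }x,x'\in M^+\}.$$
For $p>2$ these are the forms in $\fu$ which are integral on $M^+$.}

\n{\bf Proof.} A general $M_z$ lies in $W\ga+FM^++VM^+$, and integrality is a closed condition on $z$. So the forms in $\fB$ are integral on every $M_z$.

For the converse we record some properties of $S$. Select one member from each pair of dual slopes other than $0,\frac12,1$. Let $\overline\ga_0$ be the class of $\ga_0$ in $M_0^+/FM_0^+$.
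\begin{description}
\item[(a)] The selected components of $\ga\in S$ are dense in the product of their hulls, independently of $\overline\ga_0$.
\item[(b)] In the closure of $S$ we can fix the selected components and change $\ga_0$, modulo $pM_0^+$, by $[t]F\ga_0$ or by $[t]V\ga_0$, for any $t\in k$.
\item[(c)] The $\ga_0$ span $M_0^+$.
\end{description}
In the supersingular case (b) is a change of generator, and the $\overline\ga_0$ span because $S$ is stable under $FV^{-1}$. The general case follows by iterating (\ref{tower}) or its reverse, as $\Psi$ is the identity on $M_0^+/FM_0^+$ and on $FM_0^+/pM_0^+$. For (c) note also that $\ga+F\ga\in S$.

Let $B$ be integral on every $M_z$. By \ref{blocks} we may assume that $B$ lies in one block $\{i,j\}$.

Suppose $\la_i=1$. Then $M_i^+\subset M_z$, and the projections of the $M_z$ span $M_j^+$. So $B$ is integral on $M^+$.

Suppose neither slope is $\frac12$ or $1$. By (a), the values $B(x,x)$, $B(x,Fx)$ and $B(x,Vx)$ are integral for all $x\in M^+$. Substitute $x+[t]x'$. The two mixed terms in $B(x,Fx)$ have different degrees in $t$, so each is integral. The same holds for $V$. Thus $B\in\fB$.

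Finally let $j=0$ and $\la_i<1$. We have $2B(\ga_i,\ga_0)\in W$. The factor $\Aut(M_i^+)$ of $G_Z$ fixes $\ga_0$, and its translates of $\ga_i$ span $M_i^+$. By (c), the form $2B$ is integral on $M^+$. This finishes the case $p>2$. For $p=2$ we use
$$B(\ga,F\ga)=B(\ga_i,F\ga_0)+B(\ga_0,F\ga_i)\in W .$$
By (b) we get $B(F\ga_0,F\ga_i)\in W$, and hence $B(FM_0^+,FM_i^+)\subset W$. So both terms, modulo $W$, depend only on $\ga_i$ and $\overline\ga_0$. By (a) we may replace $\ga_i$ by $[t]\ga_i$, which shows that each term is integral. The same argument applies to $V$. \B

\nr\label{O}{\bf Proposition.} $\fO(\Gamma_Z^0)=\bigcap_{m\geq0}\va^m\fB$.

\n{\bf Proof.} Write $*$ for the adjoint involution, and let $\cR^-\subset\cR$ be defined by $x^*=-x$. By (H) and \ref{forms}, $\cR^-$ is the Tate module which belongs to the right hand side. The group $\Gamma_Z^0$ consists of the $1+x\in U$ with $x\in\cR$.

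The class of such an element in a graded piece of $U$ is a sum of block components of $x$. By \ref{blocks} it lies in $\cR^-$.

Conversely, let $x\in\cR^-$ lie in one block. If the block does not involve $N_0$, then $x^2=0$, and $1+x\in\Gamma_Z^0$. Otherwise put $\omega=\frac12$ for $p>2$, and $\omega=-\zeta$ for $p=2$, where $\zeta$ generates $\mu_3\subset\cT$. Then $\omega+\omega^*=1$ on $N_0$. Also $x\omega x\in\cR$, since for $p=2$ it equals $-x\cdot\zeta x\zeta^{-1}$. Hence $1+x+x\omega x$ lies in $\Gamma_Z^0$, and its class is $x$. \B

\nr\label{pfmain}{\bf Proof of \ref{main} and \ref{insep}.} The inseparable degree of $\Phi_0$ is its local degree at a geometric generic point. This is the degree in \ref{level} for $\Gamma=\Gamma_Z^0$.

Let $\fB_0\subset\fu$ consist of the forms integral on $M^+$, and let $\iota_j$ be the index in (\ref{gr}). A block $\{i,j\}$ with $i\neq j$ contributes $h_j\iota_i+h_i\iota_j$ to $[\fL:\fB_0]$. A block $\{j,j\}$ contributes $(h_j+1)\iota_j$. By the symmetry of $\xi$ the sum is $e_2(\xi)$.

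The minimal lattice $(M^+)^\vee$ has a basis $x_\theta$ indexed by the symbols of \ref{e}, with $Fx_\theta=x_{\theta+\la}$ and $x_{\theta+1}=px_\theta$. The lattice $\fB_0$ has one basis tensor for each pair $P$, namely $x\otimes x$, or $x\otimes x'+x'\otimes x$ with $x\neq x'$. For $p>2$ we have $\fB=\fB_0$. For $p=2$ we obtain $\fB$ by dividing by $p$ those tensors with $x\neq x'$ for which $F$ and $V$ kill both $x$ and $x'$ modulo $p$. This is the condition $\eta_0(P)=1$.

On tensors $\va^{-1}=p(F\otimes F)^{-1}$. So $p^a$ times the basis tensor of $P$ lies in $\va^m\fB$ if and only if $a+\ell_m(P)\geq0$. By \ref{O} we get $[\fB_0:\fO(\Gamma_Z^0)]=e_3(\xi)$. This proves \ref{main}(i).

\vn If $\xi$ is not supersingular, its central leaves are irreducible and have maximal $p$-adic monodromy, by Chai and Oort \cite{CO}. So $\Ig$ is connected, and $T_0=\Ig/\Gamma_Z$. By \ref{Ig}(a), the geometric generic fiber of $\Ig\times Z\to\cW$ is one orbit of $G_Z$. The orbit is free because of the level structure. Hence the separable degree is $[G_Z:\Gamma_Z(k)]$. An element of $G$ fixes $Z$ pointwise if and only if it fixes a geometric generic point. With \ref{comp} this proves \ref{main}(ii).

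\vn We have $e(\xi)\geq e_1(\xi)$, because $\fO(\Gamma_Z^0)\subset\fL$. So $e(\xi)=0$ forces all slopes to lie in $\{0,\frac12,1\}$. For such a polygon of $p$-rank $f$ we find $e(\xi)=f\binom{g-f}2$, which vanishes only if $f=0$ or $f\geq g-1$. In these cases $\cW$ is a single isogeny leaf or a single central leaf, and its normalization is a product structure. With \ref{min} this proves \ref{insep}. \B

\section{Some questions}
\nr{\bf Question.} The intersection multiplicity in \ref{pftrans} involves the index $[\fL:\fO(\Gamma_z)]$ at a generic point. {\it Is there a closed formula for this index?}

\nr{\bf Question.} {\it What is the inseparable degree of $\Phi_0$ for non-principal polarizations, and for other Shimura varieties?} Section 5 uses that the generic lattice is cyclic and self-dual. By \ref{nonpr} the answer does not depend on the Newton polygon alone.

\section{Notations}\label{Not}
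\nr We write $W=W(k)$ and $K=W[1/p]$, with Frobenius $\sigma$ and Teichm\"uller representatives $[t]$. The Dieudonn\'e ring is $D=W[F,V]$. For lattices, $[L:L']$ is the length of $L/L'$, extended additively when $L'\not\subset L$. An element of a lattice is always understood modulo a small lattice $\Lambda$ when it is used as a point of a variety; we use the same letter $\Lambda$ in each summand.

\nr As in \cite{O}, Dieudonn\'e modules are covariant, and slopes are slopes of $F$. The symbol $(d,c)$ stands for an isoclinic group of dimension $d$ and slope $c/(c+d)$. A polarization gives an alternating pairing with $\langle Fx,y\rangle=\sigma\langle x,Vy\rangle$. For a polarized group, $\Aut$ and $\Def$ respect the polarization, and $\End$ does not. Level structures are symplectic for a fixed root of unity. For central leaves, isogeny leaves and minimal groups see \cite{O}, 3.4, 4.3 and 7.5.

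\section{Some examples}
\nr{\bf Example.} Let $\xi=(2,1)+(1,2)$. Then $e_1=e_3=1$ and $e_2=0$. The points of $Z$ are the lines in the plane $M^+/(M^+)^\vee$. The group $G_Z$ acts on this plane through $\FF_{p^3}^\times$, by two mutually inverse faithful characters. Hence
$$\deg\Phi_0=p^2(p^3-1)/\gcd(2,p-1).$$
Here $\fL=\fB$, so $\Gamma_z=\Gamma_Z^0$ at a generic point. The two leaves meet there with multiplicity $p^2$.

\nr\label{nonpr}{\bf Example} (a non-principal polarization). Let $\xi=(1,0)+(2,2)+(0,1)$, so that $e(\xi)=1$. Give the ordinary part $p$ times a principal polarization. Let $M^+=M_1\oplus M_2$ be an orthogonal sum of supersingular modules of rank $2$, with $M_1^\vee=M_1$ and $M_2^\vee=p^{-2}M_2$. The lattices $M'$ given by the lines in $M^+/FM^+$ form a one-dimensional component $Z$ of $\cM_{\rm red}$. No component has larger dimension, so $Z$ gives a component $\cW$ of the stratum.

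An element of $U$ consists of a map from the \'etale part to the multiplicative part, and a map from the \'etale part to the supersingular part together with its adjoint. So $\Aut(X_z)^0$ depends only on $M'\cap pM'^\vee$. For every line other than the two axes this lattice is $pM_1\oplus FM_2$. Hence $\Gamma_z=\Gamma_Z^0$ at a generic point. The leaves are transversal by the last argument of \ref{pftrans}. So $\Phi_0$ is separable, although both factors have positive dimension.

\nr The table gives the invariants for $g=4$; the dimensions $c(\xi)$ and $i(\xi)$ of the leaves are those of \cite{O}, 8.1. Values in parentheses are for $p=2$.
$$\begin{array}{|l|c|c|c|c|c|c|}\hline
\xi&c(\xi)&i(\xi)&e_1&e_2&e_3&e(\xi)\\ \hline
(4,0)+(0,4)&10&0&0&0&0&0\\ \hline
(3,0)+(1,1)+(0,3)&9&0&0&0&0&0\\ \hline
(2,0)+(2,2)+(0,2)&7&1&0&2&0&2\\ \hline
(1,0)+(2,1)+(1,2)+(0,1)&6&1&1&1&1&3\\ \hline
(1,0)+(3,3)+(0,1)&4&2&0&3&0&3\\ \hline
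(3,1)+(1,3)&5&1&1&0&1&2\\ \hline
(2,1)+(1,1)+(1,2)&3&2&3&3&2\ (0)&8\ (6)\\ \hline
(4,4)&0&4&0&0&0&0\\ \hline
\end{array}$$

\end{document}
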